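\documentclass[twocolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand*\de{\mathrm{d}}
\newcommand*\De{\mathrm{D}}
\newcommand*\re{\operatorname{Re}}
\newcommand*\im{\operatorname{Im}}
\newcommand*\trace{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Gravitational waves without geodesic deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absence of relative acceleration in the traceless-transverse gauge is
known to be a coordinate effect. We determine when a gravitational wave really
leaves undisturbed a two-dimensional sheet of free particles initially at
rest. In the linear theory, the sheet has to be an isothermic surface, and
every analytic isothermic surface occurs. A wave of finite energy, however,
cannot spare any piece of surface for all time. In the exact vacuum theory,
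without symmetry or smallness assumptions, curvature can cross a sheet without
producing geodesic deviation if and only if the sheet is a Bonnet surface. The
possible histories of such a sheet depend on one function of time, and every
smooth choice of this function is realized by a vacuum metric near the sheet.
It follows that a closed embedded surface, initially at rest in flat space,
responds to every wave that reaches it, although the linear theory predicts
the opposite for a torus of revolution.
\end{abstract}
\maketitle

\section{Geodesic deviation} \label{geo}

We first express the statement that a wave has no effect on a set of particles
in a form that does not involve coordinates. Spacetime is four-dimensional
with signature $(-+++)$, all fields are smooth, and vacuum means $R_{ik}=0$.

Let $S$ be a connected, oriented spacelike surface without boundary, with
local coordinates $y^A$, $A=2,3$. It may be arbitrarily small. From each of
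its points we release a free particle with four-velocity $u$ orthogonal to
$S$. We follow the particles during an open interval $I\ni0$ of proper time
$\tau$ in which their worldlines form a timelike hypersurface $T=I\times S$,
with unit normal $n$. We call this a {\it sheet}. Since $g(u,\partial_A)$ is
conserved along the worldlines, the metric of $T$ is
\begin{equation} \label{induced}
-\de\tau^2+\gamma_{AB}(\tau,y)\,\de y^A\de y^B .
\end{equation}

Neighboring particles are joined by vectors $\xi=\xi^A\partial_A$ with
constant components. This is so in every spacetime, and thus carries no
information. What can be measured is the covariant derivative $\De\xi$ along
the worldline, which obeys
\begin{equation} \label{dev}
\De\xi=\nabla_\xi u,\qquad \De^2\xi=-E\xi,
\end{equation}
where $E\xi=R(\xi,u)u$ is the tidal tensor. The particles are {\it initially
at rest} if $\De\xi=0$ at $\tau=0$ for all $\xi$. We call the sheet {\it
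silent} if $\De\xi=0$ at all times.

By (\ref{dev}), a sheet initially at rest is silent exactly when $E\xi=0$ for
all $\xi$ tangent to it. In vacuum, $E$ is a symmetric traceless tensor on the
three-space orthogonal to $u$, so the condition becomes $E=0$ on $T$. The
magnetic part of the curvature need not vanish there, and neither need $E$
away from $T$. Our problem is to find the sheets that can stay silent while a
wave passes.

The answer will involve the form $K(X,Y)=g(\nabla_Xn,Y)$. In a conformal
coordinate $z$ on $S$ we write
\begin{equation} \label{forms}
\gamma=e^{2\sigma}\de z\,\de\bar z,\quad
H=\tfrac12\gamma^{AB}K_{AB},\quad Q=K_{zz}.
\end{equation}
For a surface in Euclidean space, $H$ is the mean curvature, $Q\,\de z^2$ is
the Hopf differential, and the Gauss-Codazzi equations read \cite{bobenko}
\begin{align}
4\sigma_{z\bar z}&=4e^{-2\sigma}|Q|^2-e^{2\sigma}H^2, \label{gauss}\\
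Q_{\bar z}&=\tfrac12e^{2\sigma}H_z. \label{codazzi}
\end{align}
Conversely, every solution of these equations comes locally from a surface in
Euclidean space. We call a solution {\it isothermic} if $S$ carries a
holomorphic quadratic differential $\psi\,\de z^2\not\equiv0$ with
\begin{equation} \label{iso}
\im(Q\bar\psi)=0 .
\end{equation}
Away from the zeros of $\psi$, this says that there are conformal coordinates
along the lines of curvature. We call it a {\it Bonnet surface} if, more
restrictively,
\begin{equation} \label{bonnet}
Q=\frac{\psi}{\re w},\qquad \re w>0,
\end{equation}
with such a $\psi$ and a holomorphic function $w$ on $S$. In
Sec.~\ref{exact} we will see that (\ref{bonnet}) is equivalent to the
classical property that $K$ can be deformed with $\gamma$ and $H$ fixed.
Surfaces of constant mean curvature, other than pieces of planes and spheres,
are examples with $w=1$. There are also examples with variable $H$
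\cite{bobenko}.

To construct waves, we will have to solve a Cauchy problem with data on the
timelike hypersurface $T$. Analytic data are not sufficient for our purpose,
since they cannot describe a burst that arrives in a flat region. Let $r$ be a
coordinate transverse to $T$. We call a function of $(\tau,r,y)$ {\it
admissible} if it extends locally to a smooth function of real $\tau,r$ and
complex $y$ that is holomorphic in $y$.

\begin{lemma} \label{lem}
Let $\Lambda$ be a constant real diagonal matrix.

(a) If $M^A$ and $M$ are real analytic functions of $(r,y,U)$, the system
\begin{equation} \label{system}
(\partial_r+\Lambda\partial_\tau)U=M^A\partial_AU+M
\end{equation}
with admissible data $U_0$ at $r=0$ has a unique admissible solution near any
point $(\tau_0,0,y_0)$.

(b) If $B^A$ and $B$ are admissible, an admissible solution of
$(\partial_r+\Lambda\partial_\tau)W=B^A\partial_AW+BW$ whose data vanish near
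that point is zero near that point.
\end{lemma}

We start with (b). Let $\lambda$ be the largest modulus of an entry of
$\Lambda$, and let $\delta$ and $\rho$ be small. Denote by $d(r,\rho)$ the
supremum of $|W|$ over $|\tau-\tau_0|\le\delta-\lambda|r|$ and over the
complex polydisc of radius $\rho$ about $y_0$. We integrate each component
along its characteristic and use Cauchy's estimate for $\partial_AW$. For
$r\ge0$ and $\rho'<\rho$, this gives
\[
d(r,\rho')\le\frac{C}{\rho-\rho'}\int_0^r d(s,\rho)\,\de s .
\]
After $j$ iterations with equal steps in the radius, $d(r,\rho/2)$ is bounded
by a constant times $(2Cjr/\rho)^j/j!$, which tends to zero for small $r$.
Negative $r$ is treated in the same way. Applied to the difference of two
solutions, (b) gives the uniqueness in (a).

For existence, replace $U_0(\tau,y)$ by $U_0(\chi(\tau),y)$, where the smooth
function $\chi$ equals $\tau$ near $\tau_0$, stays close to $\tau_0$, and has
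a derivative of compact support. Consider the smooth functions of
$\tau\in\mathbb R$ and of $y$ in the polydisc of radius $\rho$ that are
holomorphic in $y$ and real for real $y$. Let $X_\rho$ consist of those for
which
\[
\|U\|_\rho=\sum_{j\ge0}\frac{m_j}{j!}\sup|\partial_\tau^jU|
\]
is finite. Here $m_0=1$ and $m_j=\epsilon_1\cdots\epsilon_j$, with a positive
decreasing sequence $\epsilon_j$. Since $m_{i+j}\le m_im_j$, each $X_\rho$ is
a Banach algebra. Translations in $\tau$ act on it isometrically and strongly
continuously.

By choosing $\chi$, a radius $\rho_0$ and then the $\epsilon_j$, we can make
$\|U_0-U_0(\tau_0,y_0)\|_{2\rho_0}$ as small as we like. The power series of
$M^A$ and $M$ then converge in these algebras for $U$ near $U_0$ and small
$r$. In terms of the components
\[
V_a=U_a(\tau+\Lambda_ar,r,y)-U_{0a}(\tau,y),
\]
eq.~(\ref{system}) becomes $\partial_rV=\mathcal M(r,V)$, $V(0)=0$. For
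$\rho'<\rho\le\rho_0$, the map $\mathcal M$ is continuous from small $r$ and a
ball of fixed radius in $X_\rho$ to $X_{\rho'}$. Moreover, $\mathcal M(r,0)$
is bounded in $X_{\rho_0}$, and by Cauchy's estimate
\[
\|\mathcal M(r,V)-\mathcal M(r,V')\|_{\rho'}
\le\frac{C\|V-V'\|_\rho}{\rho-\rho'} .
\]
Under these hypotheses, the abstract Cauchy-Kovalevskaya theorem of Nirenberg
and Nishida \cite{nishida} provides a solution that is $C^1$ in $r$ with
values in $X_{\rho_0/2}$, for small $|r|$. Smoothness in $r$ follows from the
equation. This proves the lemma.

By uniqueness, the local solutions of a geometric problem with data on
$I\times S$ fit together in a neighborhood of $I\times S$.

\section{Gravitational waves in the linear theory} \label{linear}

Let $g_{ik}=\eta_{ik}+h_{ik}$, with $h_{ik}$ a wave in the
traceless-transverse (TT) gauge \cite{mtw}. Particles at fixed spatial
coordinates fall freely, and to first order
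\begin{equation} \label{tt}
\De\xi^\alpha=\tfrac12\dot h_{\alpha\beta}\xi^\beta,\qquad
E_{\alpha\beta}=-\tfrac12\ddot h_{\alpha\beta},
\end{equation}
where Greek indices are Cartesian and the dot is the time derivative. As
Leclerc \cite{leclerc} explains, the equation $\ddot\xi^\alpha=0$ of this
gauge is compatible with the textbook equation
$\ddot\xi^\alpha=\frac12\ddot h_{\alpha\beta}\xi^\beta$ of the proper frame of
the detector. The question left is whether the right hand side of the latter
can vanish on a whole sheet.

The gauge invariant tensor $E$ satisfies, like $h$ itself,
\begin{equation} \label{wave}
\ddot E_{\alpha\beta}=\Delta E_{\alpha\beta},\quad E_{\alpha\alpha}=0,
\quad\partial_\alpha E_{\alpha\beta}=0 .
\end{equation}
Let $S$ be a surface in Euclidean space and $r$ the signed distance from it.
Then
\begin{equation} \label{laplace}
\Delta=\partial_r^2+(\Delta r)\partial_r+\Delta_r,
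\end{equation}
where $\Delta_r$ is the Laplacian of the level surfaces, and $\Delta r=2H$ on
$S$. Suppose that a symmetric tensor $E$ solves the wave equation near
$I\times S$ and vanishes on $I\times S$. Put $N=\partial_rE|_{r=0}$. By
(\ref{laplace}), $E=(r-Hr^2)N+\mathcal O(r^3)$. The divergence $J$ of $E$
therefore has the Cauchy data
\[
J=n\cdot N,\qquad
\partial_rJ=-2H\,n\cdot N+\gamma^{AB}e_A\cdot\partial_BN,
\]
where $e_A$ are the coordinate tangent vectors. The first of these vanishes
exactly when $N=N^{AB}e_A\otimes e_B$ is tangential. Since the normal part of
$\partial_Be_A$ is $-K_{AB}n$, the second one is then
\begin{equation} \label{divdata}
\partial_rJ=(\nabla_AN^{AB})\,e_B-(K_{AB}N^{AB})\,n,
\end{equation}
with the covariant derivative of $S$.

A traceless symmetric tensor on a surface is divergence free exactly when
$N_{zz}$ is holomorphic. For such a tensor, $K_{AB}N^{AB}$ is a positive
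multiple of $\re(\bar QN_{zz})$. Thus the trace and the divergence of $E$ have
zero Cauchy data if and only if, at each time, $N$ is tangential and traceless
and
\begin{equation} \label{cond}
N_{zz}=i\psi,\qquad\psi_{\bar z}=0,\qquad\im(Q\bar\psi)=0 .
\end{equation}
If $N\equiv0$, then $E$ has zero Cauchy data on a noncharacteristic
hypersurface, and it vanishes near $I\times S$ by Holmgren's theorem
\cite{hormander}. Otherwise, $S$ is isothermic.

Conversely, let $S$ be analytic and isothermic, and define a time independent
$N$ by (\ref{cond}). For any smooth $f(t)$, we solve the wave equation with
\begin{equation} \label{lindata}
h=0,\qquad\partial_rh=f(t)N\qquad\text{at }r=0 .
\end{equation}
This is possible by Lemma \ref{lem}, since the wave equation has the form
(\ref{system}) in the variables $h$, $(\partial_r\pm\partial_t)h$ and
$\partial_Ah$. The trace and the divergence of $h$ solve the wave equation
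with zero data, by the computation just made, and hence vanish. So $h$ is a TT
wave, and by (\ref{tt}) the sheet is silent. We have obtained the following
result.

\begin{theorem} \label{thlin}
If the tidal tensor of a linear wave vanishes on $I\times S$, then either it
vanishes in a neighborhood of $I\times S$, or $S$ is isothermic. Conversely,
for every analytic isothermic surface and every smooth profile $f$, there is a
TT wave near $\mathbb R\times S$ with the data (\ref{lindata}). It leaves the
sheet silent, and it vanishes near the sheet during any open time interval on
which $f=0$.
\end{theorem}

Some of these waves exist in all of space. A plane standing wave has nodal
planes. In cylindrical coordinates with radius $\varrho$, axial unit vector
$e_3$ and azimuthal unit vector $e_\varphi$, the wave
\begin{equation} \label{bessel}
h=\cos(\omega t)\,J_1(\omega\varrho)\,
(e_3\otimes e_\varphi+e_\varphi\otimes e_3)
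\end{equation}
vanishes on the cylinders given by the zeros of the Bessel function $J_1$. We
now show that nothing of the kind can happen for a {\it wave packet}, by which
we mean a solution of (\ref{wave}) of the form
\begin{equation} \label{packet}
\begin{split}
E(t,x)&=\int e^{-i\omega t}E_\omega(x)\,\de\omega,\\
E_\omega(x)&=\int_{|\theta|=1}a(\omega,\theta)\,
e^{i\omega\theta\cdot x}\,\de\theta,
\end{split}
\end{equation}
where $(1+|\omega|)^{-m}a$ is integrable for some $m$. The first integral is
taken as a distribution in $t$. By Plancherel's theorem and the Schwarz
inequality, every wave of finite energy ($\dot h,\nabla h\in L^2$) is of this
form, with $m=3$.

Assume that $E=0$ on $\mathbb R\times S$. Using a countable dense set of
points, we see that $E_\omega=0$ on $S$ for almost every $\omega$. Each
$E_\omega$ is an entire solution of $\Delta E_\omega=-\omega^2E_\omega$, so it
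is zero if its normal derivative $N_\omega$ on $S$ is zero as well. The real
and imaginary parts of $N_\omega$ satisfy (\ref{cond}).

If $Q\equiv0$, then $S$ lies in a plane or a sphere, and by analyticity
$E_\omega$ vanishes on the complete plane or sphere. The sphere has no nonzero
holomorphic quadratic differential. On the plane, $N_\omega$ is the Fourier
transform of an integrable function on a disc. It tends to zero at infinity,
and thus vanishes by Liouville's theorem. In both cases $E=0$.

Otherwise, we shrink $S$ so that $Q$ has no zeros. The ratio of two nonzero
solutions $\psi$ of (\ref{cond}) is then real and meromorphic, hence constant.
Suppose that $E\not\equiv0$. It follows that
\begin{equation} \label{separate}
N_\omega=c(\omega)N
\end{equation}
with a fixed $N\not\equiv0$, and with $c\neq0$ on a set of positive measure.
We can select a subset $\Omega\subset[-L,L]$ of this set, of measure $\mu>0$,
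on which $\int|a|\,\de\theta\le C|c|$. Choose $p\in S$ with $N(p)\ne0$. Since
$S$ is not planar, there is a $q\in S$ such that $v=q-p$ satisfies
$v\cdot n(p)\neq0$. From now on we keep only one Cartesian component, for
which $N(p)\ne0$. For $\omega\in\Omega$ and $x\in S$, we have
\begin{equation} \label{pj}
P_j(\omega,x):=\frac{(v\cdot\nabla)^jE_\omega(x)}{c(\omega)},\qquad
|P_j|\le C(L|v|)^j .
\end{equation}

The Cauchy data $(0,N)$ of $E_\omega/c$ do not depend on $\omega$. By
(\ref{laplace}) and induction, its $j$th normal derivative on $S$ is a
polynomial in $\omega$ of degree less than $j$, with leading term
$(-\omega^2)^lN$ for $j=2l+1$. Now $(v\cdot\nabla)^j$ equals
$(v\cdot n)^j\partial_r^j$ up to terms with fewer $r$ derivatives. Hence $P_j$
is also a polynomial of degree less than $j$ (with $P_0=0$), and
\begin{equation} \label{lead}
P_{2l+1}=(v\cdot n)^{2l+1}(-\omega^2)^lN+\text{lower powers}.
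\end{equation}

Next we bound the coefficients of $P_j$. The set $\Omega$ cannot be covered by
$j$ intervals of length $2\mu/(3j)$, so it contains $j+1$ points with mutual
distances at least $\mu/(3j)$. By Lagrange interpolation at these points, the
sum of the moduli of the coefficients is at most $\sup_\Omega|P_j|$ times
\[
\sum_{i=0}^j\frac{(1+L)^j(3j/\mu)^j}{i!\,(j-i)!}
\le\Big(\frac{6e(1+L)}{\mu}\Big)^j .
\]
By (\ref{pj}), this sum is at most $CL_1^j$ for some constant $L_1$. Therefore
\[
\Phi(\omega,s)=\sum_jP_j(\omega,p)\frac{s^j}{j!}
\]
is entire in both variables. For $\omega\in\Omega$ it equals
$E_\omega(p+sv)/c(\omega)$. The identity
$\partial_s^j\Phi(\omega,1)=P_j(\omega,q)$ thus holds on $\Omega$, and
consequently for all complex $\omega$.

Let $\Phi_l(s)$ be the coefficient of $\omega^{2l}$ in $\Phi$. Because
$\deg P_j<j$, it has zeros of order at least $2l+1$ both at $s=0$ and at
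$s=1$. Also,
\[
|\Phi_l(s)|\le C\sum_{j>2l}\frac{(L_1|s|)^j}{j!}
\le C\,\frac{(L_1|s|)^{2l+1}}{(2l+1)!}\,e^{L_1|s|}.
\]
We apply the maximum principle to the entire function
$(2l+1)!\,\Phi_l(s)/[s(1-s)]^{2l+1}$ on a disc $|s|\le s_0$ with $s_0>1$. Its
value at $s=0$ is known from (\ref{lead}), and we find
\[
|v\cdot n(p)|^{2l+1}|N(p)|\le
Ce^{L_1s_0}\Big(\frac{L_1}{s_0-1}\Big)^{2l+1}.
\]
For $s_0-1>L_1/|v\cdot n(p)|$ and $l\to\infty$, this is a contradiction.

\begin{theorem} \label{thpacket}
If the tidal tensor of a linear wave packet, in particular of a wave of finite
energy, vanishes for all time on a piece of smooth surface, however small,
then it vanishes identically.
\end{theorem}

The surface cannot be replaced by a curve. Take a packet whose directions
$\theta$ lie in a small cap away from the $e_3$ axis, and add its six images
under rotations by multiples of $\pi/3$ about this axis, with alternating
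signs. The sum is not zero, and it changes sign under the rotation by $\pi/3$.
On symmetric tensors, this rotation has the eigenvalues $e^{ij\pi/3}$ with
$|j|\le2$, none of which is $-1$. The sum thus vanishes on the axis at all
times.

\section{Gravitational waves in the exact theory} \label{exact}

We now drop the linear approximation and consider a sheet in an arbitrary
vacuum spacetime. From (\ref{induced}),
\begin{align*}
\nabla_uu&=-K(u,u)\,n,\\
\nabla_Au&=\tfrac12\gamma^{BC}\dot\gamma_{AB}\,\partial_C
-K(u,\partial_A)\,n,
\end{align*}
where the dot stands for $\partial_\tau$. A hypersurface with the metric
(\ref{induced}) is therefore a silent sheet exactly when
\begin{equation} \label{silent}
\dot\gamma_{AB}=0,\qquad K(u,\cdot)=0 .
\end{equation}
The components $K_{AB}$ may still depend on time.

The vacuum constraints on $T$ state that the scalar curvature of $T$ equals
$(\trace K)^2-\trace K^2$, and that $\operatorname{div}K=\de\trace K$. Under
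(\ref{silent}), $T$ is a metric product, and they become
\begin{equation} \label{constraints}
\det(K^A{}_B)=\kappa,\quad\nabla^BK_{AB}=2\partial_AH,\quad\dot H=0,
\end{equation}
with $\kappa$ the Gauss curvature of $\gamma$. The first two equations are
precisely (\ref{gauss}) and (\ref{codazzi}). Thus, at each instant, the sheet
has the fundamental forms of a surface in Euclidean space, and only $Q$ can
change with time.

The full curvature on $T$ follows from the Gauss and Codazzi equations of $T$.
By (\ref{silent}) and (\ref{constraints}), the components with four tangential
indices vanish. Up to symmetries, the only remaining components with one
normal index are
\begin{equation} \label{curv}
g\big(R(u,\partial_A)n,\partial_B\big)=\dot K_{AB}.
\end{equation}
Those with two normal indices are, in vacuum, traces of the tangential ones,
and vanish too. Curvature is thus present on the sheet exactly where
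$\dot Q\ne0$.

Suppose that $\dot Q\not\equiv0$ at some instant, and let us work at this
instant. By (\ref{codazzi}), $\dot Q$ and $\ddot Q$ are holomorphic. By
(\ref{gauss}), $|Q|^2$ is independent of time, so that
\begin{equation} \label{two}
\re(\bar Q\dot Q)=0,\qquad\re(\bar Q\ddot Q)=-|\dot Q|^2 .
\end{equation}
The first relation is the condition of the linear theory. The second one is
quadratic in the amplitude of the wave.

The zeros of $\dot Q$ are isolated, and their complement is connected. There,
(\ref{two}) shows that $Q\ne0$ and that $\dot Q=i\beta Q$ with a real function
$\beta$ without zeros. Let $\epsilon=\pm1$ be its sign. The ratio
$F=\ddot Q/\dot Q$ is a meromorphic function on $S$, and the second relation
in (\ref{two}) gives
\[
\im F=\beta .
\]
Near a pole, $\im F$ would take both signs. Hence $F$ is holomorphic, and by
the minimum principle $\epsilon\im F>0$ on all of $S$. With
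\[
w=-i\epsilon F,\qquad\psi=-i\epsilon\dot Q,
\]
we obtain (\ref{bonnet}), first away from the zeros of $\dot Q$ and then
everywhere by continuity.

Next, given a Bonnet surface (\ref{bonnet}), we find all solutions $Q+\phi$ of
(\ref{gauss}) and (\ref{codazzi}) with the same $\gamma$ and $H$. The
conditions are that $\phi$ be holomorphic and that $|Q+\phi|=|Q|$. If
$\phi\not\equiv0$, the latter means $\re(2Q/\phi)=-1$, that is,
\[
\re(2\psi/\phi+w)=0 .
\]
The meromorphic function in the bracket is therefore an imaginary constant,
which we write as $-i\cot\vartheta$. Including $\phi=0$ as $\vartheta=0$, the
complete list of solutions is
\begin{equation} \label{family}
Q_\vartheta=Q+\frac{2i\psi\sin\vartheta}{\cos\vartheta-iw\sin\vartheta},
\qquad\vartheta\in\mathbb R/\pi\mathbb Z .
\end{equation}
The denominator has no zeros, since $\re w>0$. Moreover,
\begin{equation} \label{deriv}
\partial_\vartheta Q_\vartheta=
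\frac{2i\psi}{(\cos\vartheta-iw\sin\vartheta)^2}\not\equiv0 .
\end{equation}
The argument following (\ref{two}), with $\vartheta$ in place of $\tau$, shows
that every member of the family is again a Bonnet surface. In particular, our
sheet is a Bonnet surface already at $\tau=0$, and we may base (\ref{family})
on its initial forms. At a point where $\psi\ne0$, the map
$\vartheta\mapsto Q_\vartheta$ embeds the circle. It follows that
\begin{equation} \label{history}
Q(\tau)=Q_{\vartheta(\tau)},\qquad\vartheta(0)=0,
\end{equation}
with a smooth function $\vartheta(\tau)$.

It remains to show that every Bonnet surface and every smooth
$\vartheta(\tau)$ occur in a vacuum spacetime. By (\ref{bonnet}), $Q$ is real
analytic in conformal coordinates. Equation (\ref{gauss}) and the consequence
\[
H_{z\bar z}=2\re\,\partial_{\bar z}(e^{-2\sigma}Q_{\bar z})
\]
of (\ref{codazzi}) form an analytic elliptic system for $(\sigma,H)$. Smooth
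solutions of such a system are analytic \cite{morrey}. The data $\gamma$ and
$K(\tau)$ are thus automatically admissible.

We look for the metric in the $2+2$ form (cf.~\cite{dinverno})
\begin{equation} \label{ansatz}
\begin{split}
g={}&e^{2\nu}(\de r^2-\de\tau^2)\\
&+G_{AB}(\de y^A+b^A\de\tau)(\de y^B+b^B\de\tau),
\end{split}
\end{equation}
with the data
\begin{equation} \label{data}
\begin{gathered}
\nu=\partial_r\nu=0,\qquad b=\partial_rb=0,\\
G=\gamma,\qquad\partial_rG=2K(\tau)
\end{gathered}
\end{equation}
at $r=0$. These give the hypersurface $r=0$ the required fundamental forms,
and they imply (\ref{silent}). In the frame
$e_0=\partial_\tau-b^A\partial_A$, $e_1=\partial_r$, $\partial_A$, we first
solve the six equations
\begin{equation} \label{reduced}
R_{AB}=0,\qquad R_{11}-R_{00}=0,\qquad R_{0A}=0 .
\end{equation}

To see their structure, put $Z=(\nu,G)$, $\zeta=\partial_rb$ and
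$\mathcal D=\partial_\tau-\mathcal L_b$, where $\mathcal L$ is the Lie
derivative on the surfaces of constant $\tau$ and $r$. Consider first a level
$r=r_0$ on which $b$ vanishes identically. There, the coordinate expression of
the Ricci tensor gives
\begin{align*}
R_{AB}&\simeq-\tfrac12e^{-2\nu}(\partial_r^2-\mathcal D^2)G_{AB},\\
R_{11}-R_{00}&\simeq-2(\partial_r^2-\mathcal D^2)\nu
-\tfrac12G^{AB}(\partial_r^2-\mathcal D^2)G_{AB},\\
R_{0A}&\simeq-\tfrac12e^{-2\nu}G_{AB}\,\partial_r\zeta^B .
\end{align*}
The omitted terms are either quadratic in first derivatives, or linear in
second derivatives that contain at least one $\partial_A$. They are therefore
analytic in
\[
U=(Z,\;b,\;\zeta,\;Z_0,\;Z_1,\;Z_A)
\]
and affine in $\partial_AU$, where $Z_0=\mathcal DZ$, $Z_1=\partial_rZ$ and
$Z_A=\partial_AZ$.

The same expressions hold for arbitrary $b$. Indeed, given $(\tau_0,r_0)$, we
can use the flow of $e_0$ on the level $r=r_0$ to define new coordinates
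$y'(\tau,y)$, with $y'=y$ at $\tau=\tau_0$. This preserves the form
(\ref{ansatz}) and makes $b$ vanish on that level. The quantities $Z$, $Z_0$,
$Z_1$, $\zeta$, their derivatives under $\mathcal D$ and $\partial_r$, and the
left hand sides of (\ref{reduced}) are tensors on the two-surfaces. At
$\tau=\tau_0$ they are thus the same functions of $y$ in both systems.

Equations (\ref{reduced}) can consequently be written as
\begin{gather*}
\partial_rZ=Z_1,\qquad\partial_rZ_A=\partial_AZ_1,\\
\partial_rb=\zeta,\qquad\partial_r\zeta=\mathcal F,\\
\partial_rZ_0=\mathcal DZ_1-\mathcal L_\zeta Z,\qquad
\partial_rZ_1=\mathcal DZ_0+\mathcal F',
\end{gather*}
with $\mathcal F$ and $\mathcal F'$ analytic in $U$ and affine in
$\partial_AU$. This system keeps $Z_A-\partial_AZ$ and $Z_0-\mathcal DZ$
independent of $r$, so the definitions of $Z_A$ and $Z_0$ need only be imposed
on the data. In the variables $Z_0\pm Z_1$ it has the form (\ref{system}),
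with entries $0$ and $\pm1$ in $\Lambda$. Lemma \ref{lem}(a) now provides an
admissible solution of (\ref{data}) and (\ref{reduced}) near $I\times S$.

For this solution the scalar curvature is zero, and the contravariant Ricci
tensor has the form
\[
\alpha_+l_+\otimes l_++\alpha_-l_-\otimes l_-+e_1\otimes Y+Y\otimes e_1,
\]
with $l_\pm=e_1\pm e_0$ and $Y=Y^A\partial_A$. The contracted Bianchi identity
states that
\[
l_\pm(\alpha_\pm)+\tfrac12\partial_AY^A\qquad\text{and}\qquad\partial_rY^A
\]
are linear combinations of $\alpha_+$, $\alpha_-$ and $Y^B$ with admissible
coefficients. At $r=0$, the constraints (\ref{constraints}) give
$R_{11}=R_{10}=R_{1A}=0$, that is, $\alpha_\pm=0$ and $Y=0$. By Lemma
\ref{lem}(b), the metric is a vacuum solution near $T$.

Finally, suppose that $\vartheta$ is constant on an open time interval. There,
the data (\ref{data}) are locally those of an analytic surface at rest in
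Minkowski space. The flat metric in Gaussian coordinates about this surface
has the form (\ref{ansatz}), with $\nu=0$ and $b=0$. By uniqueness, our
solution is flat near that part of $T$. We summarize these results.

\begin{theorem} \label{thexact}
Let $\gamma$ be a Riemannian metric and $K$ a symmetric tensor on $S$. They
are the initial forms of a silent sheet in some vacuum spacetime, with
curvature not identically zero on the sheet, if and only if they define a
Bonnet surface.

In that case, the histories of the silent sheets with these initial forms are
exactly those given by (\ref{family}) and (\ref{history}), with an arbitrary
smooth function $\vartheta(\tau)$. The curvature on the sheet is given by
(\ref{curv}), where $\dot K$ is traceless and
\[
\dot K_{zz}=\frac{2i\dot\vartheta\,\psi}{(\cos\vartheta-iw\sin\vartheta)^2}.
\]
The spacetime can be chosen flat near the sheet during every open interval on
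which $\vartheta$ is constant.
\end{theorem}

Now let $S$ be compact. Then $w$ is constant, so $Q$ is holomorphic, and $H$
is constant by (\ref{codazzi}). Since $\psi\not\equiv0$, the genus of $S$
cannot be zero. Furthermore, by Alexandrov's theorem \cite{alexandrov}, a
closed connected surface of constant mean curvature embedded in Euclidean
space is a round sphere. No closed embedded surface therefore satisfies
(\ref{bonnet}).

On a silent sheet that is not a Bonnet surface, we have $\dot K=0$, and the
data on $T$ are locally those of a surface at rest in Minkowski space. In
Gaussian coordinates about $T$, the vacuum equations determine all normal
derivatives of the metric from these data. The metric then agrees with a flat
one to infinite order. This gives our last result.

\begin{theorem} \label{thclosed}
Consider a silent sheet in a vacuum spacetime. Suppose that $S$ is a
topological sphere, or that the particles start at rest on a closed embedded
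surface of any genus in a region of Minkowski space. Then the curvature tensor
and all its covariant derivatives vanish on the sheet.
\end{theorem}

\section{Discussion}

The conclusion of \cite{leclerc} is that particles at rest keep their TT
coordinates while the wave nevertheless acts on them, as is seen in the proper
frame. For sheets of particles, we have found the exceptions to the second
half of this statement, both to first order and for arbitrary amplitude. They
cannot be removed by a change of frame. On a silent sheet, the separation of
neighboring particles keeps its length and also its direction relative to
gyroscopes.

The linear and the exact answers differ. A torus of revolution with circular
cross section is analytic and isothermic, with $\psi\,\de z^2=\de z^2$ in
conformal coordinates along its meridians and parallels. By Theorem
\ref{thlin}, a linear burst can arrive at this torus and leave it silent,
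while the curvature on it is $\dot K=\frac12\dot fN$. By Theorem
\ref{thclosed}, no exact wave does so. Similarly, a piece of plane has $Q=0$
and does not satisfy (\ref{bonnet}), so the nodal planes of linear standing
waves are never exactly silent. In both cases the obstruction is the second
relation in (\ref{two}).

An exact wave can also leave a permanent trace on a silent sheet. Take a small
piece of a catenoid, for which $w=1$ and $Q_\vartheta=e^{2i\vartheta}Q$, and
let $\vartheta$ pass from $0$ to $\pi/4$ in a finite time. Spacetime near the
sheet is flat before and after the burst, and no particle ever moves relative
to its neighbors. Afterwards, the particles lie on a helicoid.

The closest earlier result that we know is that of Van den Bergh \cite{vdb},
who proved that the tidal tensor of a nonflat vacuum cannot vanish along a
geodesic congruence filling an open region. He makes no assumption on the
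initial velocities, whereas we take the particles to start at rest and impose
the condition on a hypersurface only. Theorem \ref{thexact} shows that his
conclusion fails on hypersurfaces, and Theorem \ref{thclosed} recovers it for
the closed sheets considered there. Free particles in exact standing waves
\cite{stephani} have been studied in particular symmetric solutions, for
instance at the antinodes of a Gowdy model \cite{szybka}. The constraints on a
timelike hypersurface, and their relation to isometric embeddings of surfaces,
also play a role in the Dirichlet problem for the Einstein equations
\cite{an}. We are not aware of an earlier classification of silent sheets in
either theory.

The surface theory that appears in the answer is classical. The
characterization of Bonnet surfaces through a harmonic function goes back to
Graustein \cite{graustein}. The absence of families (\ref{family}) on compact
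surfaces with variable $H$ is due to Lawson and Tribuzy \cite{lawson}; see
\cite{bobenko} for a survey. We have included derivations so as to cover
umbilic points and sheets that are not globally immersed in Euclidean space.
Our contribution is the equivalence of these conditions with the absence of
geodesic deviation, together with the construction of the waves.

Theorem \ref{thpacket} may be compared with the scalar wave equation. There,
the zero cone of any homogeneous harmonic polynomial stays at rest for
suitable compactly supported data, and Agranovsky and Quinto conjectured that
these are essentially the only such surfaces \cite{aq,agranovsky}. Expansion
in powers of the frequency is a standard tool in that work. For gravitational
waves, the TT conditions force the separation (\ref{separate}), which is what
allows us to exclude all surfaces without any assumption on the support.

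The waves constructed in Theorems \ref{thlin} and \ref{thexact} are defined in
a neighborhood of the sheet. We make no claim about their global extension or
their sources. The necessary conditions, including Theorem \ref{thclosed}, use
the field equations only near the sheet, and hold whatever matter is present
elsewhere.

\begin{thebibliography}{99}

\bibitem{bobenko} A.~I. Bobenko, {\it Exploring surfaces through methods from
the theory of integrable systems: Lectures on the Bonnet problem},
arXiv:math/9909003.

\bibitem{nishida} T. Nishida, J. Differential Geom. {\bf 12}, 629 (1977).

\bibitem{mtw} C.~W. Misner, K.~S. Thorne and J.~A. Wheeler, {\it Gravitation}
(Freeman, San Francisco, 1973).

\bibitem{leclerc} M. Leclerc, {\it Geodesic deviation and gravitational
waves}, arXiv preprint (May 2006).

\bibitem{hormander} L. H\"ormander, {\it The Analysis of Linear Partial
Differential Operators I} (Springer, Berlin, 1983), Sec.~8.6.

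\bibitem{morrey} C.~B. Morrey, Amer. J. Math. {\bf 80}, 198 (1958).

\bibitem{dinverno} R.~A. d'Inverno and J. Smallwood, Phys. Rev. D {\bf 22},
1233 (1980).

\bibitem{alexandrov} A.~D. Alexandrov, Ann. Mat. Pura Appl. {\bf 58}, 303
(1962).

\bibitem{vdb} N. Van den Bergh, {\it Tidal effects cannot be absent in a
vacuum}, arXiv:gr-qc/0303056.

\bibitem{stephani} H. Stephani, Gen. Relativ. Gravit. {\bf 35}, 467 (2003).

\bibitem{szybka} S.~J. Szybka and S.~U. Naqvi, {\it Freely falling bodies in a
standing-wave spacetime}, arXiv:2010.12549.

\bibitem{an} Z. An and M.~T. Anderson, {\it Well-posed geometric boundary data
in General Relativity, I: Dirichlet boundary data}, arXiv:2505.07128.

\bibitem{graustein} W.~C. Graustein, Bull. Amer. Math. Soc. {\bf 30}, 19
(1924).

\bibitem{lawson} H.~B. Lawson and R. Tribuzy, J. Differential Geom. {\bf 16},
179 (1981).

\bibitem{aq} M.~L. Agranovsky and E.~T. Quinto, J. Funct. Anal. {\bf 139}, 383
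(1996).

\bibitem{agranovsky} M.~L. Agranovsky, {\it Ruled nodal surfaces of Laplace
eigenfunctions and injectivity sets for the spherical mean Radon transform in
$\mathbb R^3$}, arXiv:1504.01250.

\end{thebibliography}

\end{document}
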